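\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A Short Proof for Echoes in MHD]{A Short Proof of Stability and Blow-up for Echoes in Resistive Magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Knobel and Zillinger on the inviscid, resistive magnetohydrodynamic equations, linearized in a simplified form around a traveling wave: solutions are stable in Gevrey $2$ regularity up to a loss of constant, but may blow up in Sobolev regularity in infinite time. Stability follows from an energy estimate for the velocity and magnetic field. For the blow-up we eliminate the current and follow a part of an echo chain on which every resonance has bounded strength. The argument needs no relation between the resistivity, the magnetic field and the size of the wave, and it yields exponential growth of every Sobolev norm.
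\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}
\label{sec:intro}

This article concerns the inviscid magnetohydrodynamic (MHD) equations on $\T\times\R$ with resistivity $\kappa>0$,
\begin{align*}
\dt V+V\cdot\nabla V+\nabla p&=B\cdot\nabla B,\\
\dt B+V\cdot\nabla B&=\kappa\Delta B+B\cdot\nabla V,\\
\nabla\cdot V=\nabla\cdot B&=0,
\end{align*}
close to Couette flow $V=(y,0)$ in a constant magnetic field $B=(\alpha,0)$. Knobel and Zillinger \cite{KZ} found exact solutions near this equilibrium, called traveling waves, with vorticity and current
\[
W=-1+f(t)\cos(x-ty),\qquad J=-g(t)\sin(x-ty).
\]
They passed to the coordinates $(x-ty,y)$, froze the amplitudes at $f=2c$ and $g=0$, and arrived at the following simplified linearized system for the perturbations $w,j$ of vorticity and current:
\begin{align}
\label{eq:linsys}
\begin{split}
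\dt w&=\alpha\p_xj-(2c\sin(x)\p_y\Delta_t^{-1}w)_{\neq},\\
\dt j&=\kappa\Delta_tj+\alpha\p_xw-2\p_x\p_y^t\Delta_t^{-1}j,\\
\p_y^t&=\p_y-t\p_x,\qquad \Delta_t=\p_x^2+(\p_y^t)^2.
\end{split}
\end{align}
Here $(\cdot)_{\neq}$ removes the $x$-average, and the $x$-averages of $w$ and $j$ are fixed to be zero. A translation by $\pi$ in $x$ reverses the sign of $c$, so we take $c>0$.

At vertical frequency $\xi$, the horizontal mode $k$ of \eqref{eq:linsys} is resonant near the time $\xi/k$. It then excites the mode $k-1$, which is resonant later. Such chains of \emph{echoes} underlie the Gevrey regularity assumption in the work of Bedrossian and Masmoudi \cite{BM} on the Euler equations, and the instability result of Deng and Masmoudi \cite{DM}. Deng and Zillinger \cite{DZ} showed that they are already present in a linearization around a wave; see \cite{Zil} for the Boussinesq equations. For the nonlinear MHD equations with a strong magnetic field, Zhao and Zi \cite{ZZ} proved stability under small perturbations in Gevrey classes of index less than $2$.

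The main result of \cite{KZ} identifies Gevrey $2$ as the critical class for \eqref{eq:linsys}. Our aim is a short and self-contained proof. We write
\[
\|(w,j)\|_{\G_C}^2=\sum_k\int\exp(C\sqrt{|\xi|})\left(|\F w(k,\xi)|^2+|\F j(k,\xi)|^2\right)d\xi .
\]

\begin{theorem}
\label{thm:main}
Let $\alpha>0$, $\kappa>0$ and $0<c\le10^{-4}$, and set
\[
\beta=\frac{\kappa}{\alpha^2},\qquad \sigma=\sqrt{c\beta(1-e^{-\pi/\beta})}\le\sqrt{\pi c}.
\]
\begin{enumerate}
\item[(i)] There is $D=D(\kappa)$ such that for every $C\ge36$ the solutions of \eqref{eq:linsys} satisfy
\[
\sup_{t\ge0}\|(w,j)(t)\|_{\G_{C/2}}\le D\,\|(w_0,j_0)\|_{\G_C}.
\]
\item[(ii)] Let $C^*=\sigma/10$. There are real-valued initial data with $\|(w_0,j_0)\|_{\G_{C^*}}<\infty$ such that for every $s\in\R$ the solution belongs to $H^s$ at all times, but
\[
\|w(t)\|_{H^s}\ge\exp(\sigma^2t/50)\qquad\text{for all sufficiently large }t.
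\]
\end{enumerate}
\end{theorem}

We add some remarks on the statement and the method.
\begin{itemize}
\item Theorem \ref{thm:main} contains \cite[Theorem 3]{KZ}, which further assumes $\alpha<10$, $\kappa<1$ and $c\le10^{-3}\beta^{16/3}$. In \cite[Section 4.1]{KZ} the blow-up is obtained for $\beta\ge\frac15$ and along a sequence of times. Here it holds for every $\beta>0$, as a limit, and with a rate.

\item The proof in \cite{KZ} describes each resonance in detail. It splits the resonant interval into three parts, compares with explicit power law solutions on the outer ones, and treats several regimes of $\beta$ and $\kappa k^2$. We avoid these steps in two ways. For the upper bound we use a weight in which the coupling is small except near the times $\xi/k$. For the lower bound we use only modes $k$ comparable to $\sigma\sqrt\xi$. There a resonance amplifies by a factor of about $4$ to $16$, and the current reduces to a damping term that can be integrated exactly.

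\item We do not recover the finer estimates of \cite[Section 4]{KZ} for very strong resonances, in particular the exponent $\sqrt{1-8c^2}$. They are not needed for the theorem.

\item Several ingredients come from earlier work. Our weight is the one defining the symmetric variables used by Dolce \cite{Dol}, and weights that distinguish resonant from non-resonant modes go back to \cite{BM}. A partial chain with $k$ of order $\sqrt\xi$ is used in \cite{DM}. The induction on a dominant mode follows \cite{DZ,KZ}. The elimination of the current is close to the integral equation for the toy model in \cite[Section 2.2]{KZ} and to the good unknowns of \cite{KZ,ZZ}. Volterra equations are a standard tool for plasma echoes \cite{MV}. What we add is the bound of Section \ref{sec:stab} and the system for time-integrated fluxes of Section \ref{sec:echo}, whose kernel bounds are uniform in $\beta$. No result of the cited papers is used in the proof.
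\end{itemize}

The article is organized as follows.
\begin{itemize}
\item Section \ref{sec:setting} introduces the Fourier system and the resonant intervals.
\item Section \ref{sec:stab} contains the upper bound at a fixed frequency $\xi$.
\item Section \ref{sec:echo} contains the lower bound and the proof of Theorem \ref{thm:main}.
\end{itemize}

\section{Fourier Variables and Resonant Intervals}
\label{sec:setting}

The system \eqref{eq:linsys} decouples in $\xi$, which we treat as a parameter. For $k\in\Z\setminus\{0\}$ set
\[
d_k=t-\frac{\xi}{k},\qquad m_k=\frac1{\sqrt{1+d_k^2}},\qquad p_k=k^2+(\xi-kt)^2=\frac{k^2}{m_k^2},\qquad a_k=\frac{c\xi}{p_k}.
\]
In the unknowns $w_k=(-1)^k\F w(k,\xi)$ and $j_k=-i(-1)^k\F j(k,\xi)$ the equations read
\begin{align}
\label{eq:fourier}
\begin{split}
\dt w_k&=-\alpha kj_k+a_{k+1}w_{k+1}-a_{k-1}w_{k-1},\\
\dt j_k&=(2d_km_k^2-\kappa p_k)j_k+\alpha kw_k.
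\end{split}
\end{align}
Terms belonging to the mode $0$ are omitted here and below, so positive and negative modes do not interact. For $z_k=(w_k,j_k)$ the terms containing $\alpha$ cancel in the energy:
\begin{align}
\label{eq:energy}
\tfrac12\dt|z_k|^2\le(2d_km_k^2-\kappa p_k)|j_k|^2+|z_k|\sum_{l=k\pm1}|a_l||z_l|.
\end{align}

\begin{definition}
Let $\Lambda\ge1$ and let $\lambda_k>0$ satisfy $\lambda_k\le\Lambda\lambda_l$ whenever $|k-l|=1$. We denote by $X$ the space of sequences with $\|z\|_X^2=\sum_{k\ne0}\lambda_k^2|z_k|^2<\infty$.
\end{definition}

Since $2d_km_k^2\le1$, the propagator of \eqref{eq:fourier} without the coupling terms has norm at most $e^{t-\tau}$ on $X$ between times $\tau\le t$. The coupling is a bounded operator on $X$, because $|a_k|\le c|\xi|$. Duhamel iteration therefore gives a unique solution in $C([0,\infty);X)$ for all data in $X$. Solutions of \eqref{eq:linsys} are understood in this sense, for almost every $\xi$.

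\begin{definition}
For $\xi>0$ and $k\ge1$ let $t_k=\frac12\big(\frac\xi k+\frac\xi{k+1}\big)$, and let $t_0=\infty$. The \emph{resonant interval} of the mode $k$ is $I_k=[t_k,t_{k-1}]$.
\end{definition}

These intervals are traversed in order of decreasing $k$. Outside its own interval a mode acts only weakly on its neighbors.

\begin{lemma}
\label{lem:tail}
For $\xi>0$ and $k\ge1$ we have $\int_{\R\setminus I_k}a_k\,dt\le4c$.
\end{lemma}

\begin{proof}
We have $a_k\le c\xi k^{-2}d_k^{-2}$, and the endpoints of $I_k$ lie at distance $\frac{\xi}{2k(k\pm1)}$ from $\frac\xi k$. The integral is thus at most $2c\frac{k+1}k+2c\frac{k-1}k=4c$.
\end{proof}

\section{Stability in Gevrey Regularity}
\label{sec:stab}

In this section we prove the following upper bound, which requires no smallness of $c$.

\begin{pro}
\label{pro:upper}
There is $D=D(\kappa,c\Lambda)$, increasing in $c\Lambda$, such that for all $\xi\in\R$ and $t\ge0$ the solutions of \eqref{eq:fourier} satisfy
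\[
\|z(t)\|_X\le D\,(1+|\xi|)\exp\big(8(1+8c\Lambda)\sqrt{|\xi|}\big)\|z(0)\|_X.
\]
\end{pro}

We estimate $m_k|z_k|$, which is the size of the Fourier coefficient of the $x$-derivative of the velocity and magnetic field. Its growth rate is governed by
\[
m_*(t)=\sup_{k\ne0}m_k(t)\le1.
\]

\begin{lemma}
\label{lem:energy}
For all $t\ge0$,
\[
\|z(t)\|_X\le(1+t+|\xi|)\exp\Big((1+8c\Lambda)\int_0^tm_*\,d\tau\Big)\|z(0)\|_X.
\]
\end{lemma}

\begin{proof}
Let $k,l\neq0$ with $|k-l|=1$. Then $|d_k-d_l|=\frac{|\xi|}{|kl|}\ge\frac{|\xi|}{2l^2}$. Using $|d_k|m_k\le1$ and $|d_l|m_l\le1$, we obtain
\[
m_k|a_l|=\frac{c|\xi|}{l^2}m_km_l^2\le2c(|d_k|+|d_l|)m_km_l^2\le4c\,m_*m_l.
\]
Set $u_k=m_k|z_k|$. Since $\dt m_k=-d_km_k^3$, inequality \eqref{eq:energy} gives
\begin{align*}
\tfrac12\dt u_k^2&\le d_km_k^4(|j_k|^2-|w_k|^2)+u_k\sum_{l=k\pm1}m_k|a_l||z_l|\\
&\le m_*u_k(u_k+4cu_{k+1}+4cu_{k-1}).
\end{align*}
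We integrate in time and sum with the weights $\lambda_k^2$ to get
\[
\|u(t)\|_X^2\le\|u(0)\|_X^2+2(1+8c\Lambda)\int_0^tm_*\|u\|_X^2\,d\tau.
\]
The claim follows from Gronwall's lemma and $1\le m_k^{-1}\le1+t+|\xi|$.
\end{proof}

The next lemma is the source of the Gevrey exponent.

\begin{lemma}
\label{lem:count}
We have $\int_0^{2|\xi|}m_*\,dt\le8\sqrt{|\xi|}$.
\end{lemma}

\begin{proof}
By symmetry we may assume $\xi>0$, and then only $k\ge1$ matter in the supremum. For $r\ge1$ let $E_r=\{t\in[0,2\xi]:m_*(t)>1/r\}$. We claim that $|E_r|\le4\sqrt{\xi r}$. This is clear if $r\ge\xi$, so let $r<\xi$.

Each point of $E_r$ is within distance $r$ of some $\xi/k$. The indices $k\le\sqrt{\xi/r}$ account for a set of measure at most $2r\sqrt{\xi/r}=2\sqrt{\xi r}$. The other indices only account for times $t\le\sqrt{\xi r}+r\le2\sqrt{\xi r}$. This proves the claim, and hence
\[
\int_0^{2\xi}m_*\,dt=\int_0^1|E_{1/\rho}|\,d\rho\le\int_0^14\sqrt{\xi/\rho}\,d\rho=8\sqrt\xi.\qedhere
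\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:upper}]
Let $T=2|\xi|+(16/\kappa)^{1/3}$. By Lemma \ref{lem:count} we have $\int_0^Tm_*\le8\sqrt{|\xi|}+(16/\kappa)^{1/3}$, so Lemma \ref{lem:energy} gives the claim for $t\le T$. For $t\ge T$ we have $d_k\ge t/2$ for all $k$, and therefore
\[
2d_km_k^2\le\frac4t\le\frac{\kappa t^2}4\le\kappa p_k,\qquad |a_k|\le\frac{4c|\xi|}{t^2}.
\]
Summing \eqref{eq:energy} and applying Gronwall's lemma, we conclude that
\[
\|z(t)\|_X\le\exp\Big(\int_T^\infty\frac{8c\Lambda|\xi|}{\tau^2}\,d\tau\Big)\|z(T)\|_X\le e^{4c\Lambda}\|z(T)\|_X.\qedhere
\]
\end{proof}

\section{Echo Chains and Blow-up}
\label{sec:echo}

From now on $\alpha,\kappa,c$ are as in Theorem \ref{thm:main}. The lower bound at a fixed frequency is the following.

\begin{theorem}
\label{thm:chain}
There is $\xi_0=\xi_0(\alpha,\kappa,c)>0$ with the following property. Let $\xi\ge\xi_0$ and $k_0=\lfloor\frac\sigma2\sqrt\xi\rfloor$, and consider the solution of \eqref{eq:fourier} with $w_k(0)=\delta_{k,k_0}$ and $j_k(0)=0$. Then for every integer $k$ with $\frac\sigma4\sqrt\xi\le k\le k_0$ and all $t\in I_k$,
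\[
|w_k(t)|+|w_{k-1}(t)|\ge\tfrac14\,3^{k_0-k}.
\]
\end{theorem}

We first deduce the main theorem from this statement.

\subsection{Proof of Theorem \ref{thm:main}}

For (i) we apply Proposition \ref{pro:upper} with $\lambda_k=1$. As $8(1+8c)<8.01$, it yields
\[
\|z(t)\|_{\ell^2}^2\le D(\kappa)^2e^{18\sqrt{|\xi|}}\|z(0)\|_{\ell^2}^2 .
\]
We multiply by $\exp(\frac C2\sqrt{|\xi|})$, use $18\le\frac C2$, and integrate in $\xi$.

For (ii) let $j_0=0$. For $\xi\ge\xi_0$ set
\[
\F w_0(k,\xi)=\F w_0(-k,-\xi)=(-1)^ke^{-\sigma\sqrt\xi/10}\,\delta_{k,k_0(\xi)},
\]
and let $\F w_0$ vanish for $|\xi|<\xi_0$. These data are real-valued, and
\[
\|(w_0,j_0)\|_{\G_{C^*}}^2=2\int_{\xi_0}^\infty e^{-\sigma\sqrt\xi/10}\,d\xi<\infty.
\]
Lemma \ref{lem:energy} with $\lambda_k=|k|^n$ for arbitrary $n\geq0$, together with $m_*\le1$, shows that the solution lies in every Sobolev space at every finite time.

Now let $t$ be large and $(0.3\sigma t)^2\le\xi\le(0.3\sigma t)^2+1$. Choose $k$ with $t\in I_k$, so that $|k-\xi/t|\le1$. Up to errors that remain bounded as $t\to\infty$, the numbers $\frac\sigma4\sqrt\xi$, $k$ and $k_0$ are equal to
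\[
0.075\,\sigma^2t,\qquad0.09\,\sigma^2t,\qquad0.15\,\sigma^2t,
\]
respectively. Hence Theorem \ref{thm:chain} applies and gives
\[
|\F w(t,k,\xi)|+|\F w(t,k-1,\xi)|\ge\tfrac14e^{k_0-k-\sigma\sqrt\xi/10}\gtrsim e^{0.03\sigma^2t},
\]
with a constant independent of $t$ and $\xi$. These frequencies are of size $O(t^2)$, and $\xi$ ranges over an interval of length $1$. Therefore $\|w(t)\|_{H^s}\gtrsim t^{-2|s|}e^{0.03\sigma^2t}$, which implies (ii). \qed

\subsection{Fluxes and Elimination of the Current}

In the rest of the article we consider the solution of Theorem \ref{thm:chain}. It is real and supported on $k\ge1$. We set $T_*=8\sqrt\xi/\sigma$ and choose $\xi_0$ so large that for all $\xi\ge\xi_0$
\begin{align}
\label{eq:xi0}
\sigma\sqrt\xi\ge8,\qquad\frac{e^{\pi/\beta}(1+T_*^2)}{\beta\kappa\xi^2}\le c.
\end{align}
Every $k\ge\frac\sigma4\sqrt\xi$, and in particular $k_0$, then satisfies $k\ge2$ and $t_{k-1}\le2\xi/k\le T_*$. Define
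\[
q_k(t)=\frac{m_k^2}\beta,\qquad\mu_k=\frac{c\beta\xi}{k^2},\qquad K_k=\mu_k(1-e^{-\pi/\beta})=\frac{\sigma^2\xi}{k^2},
\]
so that $a_k=\mu_kq_k$ and $\int_\R q_k\,dt=\pi/\beta$. The number $K_k$ will turn out to be the strength of the $k$-th resonance. By the choice of $k_0$,
\begin{align}
\label{eq:K}
K_k\le4\quad\text{if }k>k_0,\qquad\quad4\le K_k\le16\quad\text{if }\tfrac\sigma4\sqrt\xi\le k\le k_0.
\end{align}
Our main unknowns are the time-integrated \emph{fluxes}
\[
F_k(t)=\int_0^ta_kw_k\,d\tau\quad(k\ge1),\qquad F_0=0.
\]
We further write
\[
h_k=\delta_{k,k_0}+F_{k+1}-F_{k-1},\qquad\phi_k=\frac{\alpha k}{\kappa p_k}j_k,\qquad f_k=h_k+\phi_k.
\]

\begin{lemma}
\label{lem:current}
For $k\ge1$ and $0\le t\le T_*$ we have
\begin{align}
w_k&=f_k-F_k/\mu_k,\label{eq:w}\\
|\phi_k(t)|&\le c\sup_{[0,t]}|h_k|.\label{eq:phi}
\end{align}
\end{lemma}

\begin{proof}
Since $\dt p_k=2d_km_k^2p_k$, the equations \eqref{eq:fourier} become
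\[
w_k(t)=h_k(t)-\int_0^t\kappa p_k\phi_k\,d\tau,\qquad\dt\phi_k+\kappa p_k\phi_k=q_kw_k,\qquad\phi_k(0)=0.
\]
Inserting the second equation into the first gives \eqref{eq:w}. The second equation also gives
\[
|\phi_k(t)|\le\int_0^te^{-\int_\tau^t\kappa p_k}q_k(\tau)|w_k(\tau)|\,d\tau,
\]
and consequently
\[
\int_0^t\kappa p_k|\phi_k|\,d\tau\le\int_0^tq_k|w_k|\,d\tau,\qquad|\phi_k(t)|\le\sup_{[0,t]}\frac{q_k|w_k|}{\kappa p_k}.
\]
The first bound implies $|w_k(t)|\le|h_k(t)|+\int_0^tq_k|w_k|$. By Gronwall's lemma, $\sup_{[0,t]}|w_k|\le e^{\pi/\beta}\sup_{[0,t]}|h_k|$. In the second bound we use $q_k\le1/\beta$ and
\[
\xi^2=\big(kt+(\xi-kt)\big)^2\le(1+t^2)p_k.
\]
Then \eqref{eq:phi} follows from \eqref{eq:xi0}.
\end{proof}

By \eqref{eq:w} the fluxes solve $\dt F_k+q_kF_k=a_kf_k$. Thus for $0\le t'\le t\le T_*$,
\begin{align}
\label{eq:volterra}
F_k(t)=e^{-\int_{t'}^tq_k}F_k(t')+\int_{t'}^tG_k(t,\tau)f_k(\tau)\,d\tau,\qquad G_k(t,\tau)=a_k(\tau)e^{-\int_\tau^tq_k}.
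\end{align}
The kernel satisfies $0\le G_k(t,\tau)\le a_k(\tau)$. By Lemma \ref{lem:tail}, its mass outside $I_k$ is therefore at most $4c$. Its total mass is explicit:
\begin{align}
\label{eq:mass}
\int_{t'}^tG_k(t,\tau)\,d\tau=\mu_k\Big(1-e^{-\int_{t'}^tq_k}\Big)\le K_k.
\end{align}
Finally, for $k\geq 2$ and $[t',t]=I_k$, this mass differs from $K_k$ by at most $\mu_k\int_{\R\setminus I_k}q_k=\int_{\R\setminus I_k}a_k$. Hence
\begin{align}
\label{eq:masslow}
\int_{I_k}G_k(t_{k-1},\tau)\,d\tau\ge K_k-4c.
\end{align}

\subsection{The Evolution Before the First Echo}

The modes $l>k_0$ pass through their resonances before the time $t_{k_0}$. We show that this has little effect.

\begin{lemma}
\label{lem:initial}
For all $l\ge1$ and $0\le t\le t_{k_0}$ we have $|F_l(t)|\le\frac12$.
\end{lemma}

\begin{proof}
We distinguish the size of a flux before its resonance from its overall size:
\[
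P_l=\sup_{t\le\min(t_l,t_{k_0})}|F_l(t)|,\qquad Q_l=\sup_{t\le t_{k_0}}|F_l(t)|.
\]
Note that $P_l=Q_l$ for $l\le k_0$. By \eqref{eq:phi},
\begin{align*}
|f_l|&\le2(\delta_{l,k_0}+Q_{l+1}+P_{l-1})&&\text{on }[0,\min(t_{l-1},t_{k_0})],\\
|f_l|&\le2(\delta_{l,k_0}+Q_{l+1}+Q_{l-1})&&\text{on }[0,t_{k_0}].
\end{align*}
We insert these bounds into \eqref{eq:volterra} with $t'=0$. The kernel has mass at most $4c$ outside $I_l$. For $l>k_0$ it has mass at most $4$ inside $I_l$, by \eqref{eq:K} and \eqref{eq:mass}. Hence
\begin{align*}
P_l&\le8c(\delta_{l,k_0}+Q_{l+1}+P_{l-1})&&\text{for }l\ge1,\\
Q_l&\le8(Q_{l+1}+P_{l-1})+8c(Q_{l+1}+Q_{l-1})&&\text{for }l>k_0.
\end{align*}
Let $\omega_l=20^{\max(l-k_0,0)}$ and
\[
M=\sup_{l\ge1}\omega_l\max(400P_l,Q_l).
\]
This supremum is finite, because $Q_l\le c\xi t_{k_0}\sup_{[0,t_{k_0}]}|w_l|$ and the solution is continuous in the space $X$ with weight $\lambda_l=20^{|l|}$. Since $c\le10^{-4}$, the two inequalities give
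\begin{align*}
400\,\omega_lP_l&\le3200c\Big(1+M+\frac{20M}{400}\Big)\le0.32+0.34M&&\text{for }l\ge1,\\
\omega_lQ_l&\le8\Big(\frac M{20}+\frac{20M}{400}\Big)+8c\Big(\frac M{20}+20M\Big)\le0.82M&&\text{for }l>k_0.
\end{align*}
Thus $M\le\max(0.32+0.34M,\,0.82M)$, which forces $M\le\frac12$.
\end{proof}

\subsection{A Single Echo}

At the start of the interval $I_k$ we compare the amplitude that has been passed to the mode $k$ with the size of all fluxes so far:
\[
\theta_k=\delta_{k,k_0}+F_{k+1}(t_k),\qquad N_k=\max\Big(1,\ \sup_{l\ge1}\sup_{t\le t_k}|F_l(t)|\Big)<\infty.
\]

\begin{lemma}
\label{lem:step}
Let $\frac\sigma4\sqrt\xi\le k\le k_0$ and suppose that $N_k\le2\theta_k$. Then
\[
N_{k-1}\le2\theta_{k-1},\qquad\theta_{k-1}\ge3\theta_k,\qquad|w_k|+|w_{k-1}|\ge\tfrac12\theta_k\ \text{ on }I_k.
\]
\end{lemma}

\begin{proof}
Write $N=N_{k-1}$, $\theta=\theta_k>0$ and $K=K_k\in[4,16]$. On $[0,t_{k-1}]$ we have $|h_l|\le3N$ for all $l$. By \eqref{eq:phi} it follows that $|\phi_l|\le3cN$ and $|f_l|\le4N$ there.

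\emph{Non-resonant fluxes.} Formula \eqref{eq:volterra} and Lemma \ref{lem:tail} give
\begin{align}
|F_l(t)|&\le16cN&&\text{if }t\le\min(t_l,t_{k-1}),\label{eq:before}\\
\Big|F_l(t)-e^{-\int_{t_k}^tq_l}F_l(t_k)\Big|&\le16cN&&\text{if }t\in I_k,\ l\ne k.\label{eq:other}
\end{align}
Since $\mu_{k+1}\ge\mu_k/4\ge1$, we also have $\int_{I_k}q_{k+1}\le\int_{I_k}a_{k+1}\le4c$. Hence \eqref{eq:other} implies $|F_{k+1}(t)-F_{k+1}(t_k)|\le20cN$ on $I_k$. Adding the bounds for $F_{k-1}$ and $\phi_k$, we find that $f_k$ is almost constant:
\begin{align}
\label{eq:const}
|f_k(t)-\theta|\le(20+16+3)cN=39cN\qquad\text{for }t\in I_k.
\end{align}

\emph{The resonant flux.} We apply \eqref{eq:volterra} with $t'=t_k$ and use \eqref{eq:mass}, \eqref{eq:before} and \eqref{eq:const}. For $t\in I_k$ this yields
\begin{align}
\label{eq:res}
\Big|F_k(t)-\theta\int_{t_k}^tG_k(t,\tau)\,d\tau\Big|\le16cN+39cKN\le0.064N.
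\end{align}
Together with \eqref{eq:other} and $N_k\le2\theta\le K\theta$, this shows that
\[
N\le\max(N_k+16cN,\ K\theta+0.064N)=K\theta+0.064N.
\]
Therefore $N\le1.07K\theta$. Evaluating \eqref{eq:res} at $t=t_{k-1}$ and using \eqref{eq:masslow}, we obtain
\[
\theta_{k-1}=F_k(t_{k-1})\ge(K-4c)\theta-0.064N\ge0.9K\theta.
\]
This gives both $\theta_{k-1}\ge3\theta$ and $N\le2\theta_{k-1}$.

\emph{The vorticity.} By \eqref{eq:w},
\[
w_{k-1}=F_k-F_{k-2}+\phi_{k-1}-F_{k-1}/\mu_{k-1}.
\]
As $\mu_{k-1}\ge\mu_k\ge4$, estimate \eqref{eq:before} gives $|w_{k-1}-F_k|\le23cN$ on $I_k$. Using \eqref{eq:const} and \eqref{eq:w} once more, we find on $I_k$ that
\[
\theta\le|w_k|+|F_k|+39cN\le|w_k|+|w_{k-1}|+62cN.
\]
Since $N\le18\theta$, the last term is less than $\theta/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:chain}}

By Lemma \ref{lem:initial} we have $N_{k_0}=1$ and $\theta_{k_0}\ge\frac12$. So the hypothesis of Lemma \ref{lem:step} holds for $k=k_0$. By downward induction it holds for all $k$ with $\frac\sigma4\sqrt\xi\le k\le k_0$, and $\theta_k\ge\frac12\,3^{k_0-k}$ for these $k$. The last assertion of Lemma \ref{lem:step} then gives the claimed bound. \qed

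\end{document}
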